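\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\OOO{{\mathcal O}}
\newcommand\AAA{{\mathcal A}}
\newcommand\SSS{{\mathcal S}}
\newcommand\VVV{{\mathcal V}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
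\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Anticanonical complexes for all Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anticanonical complex translates the singularity classes of the minimal model program into conditions on lattice points. It has been constructed under strong assumptions on a torus action or on the defining equations. We show that every $\QQ$-Gorenstein Mori dream space acquires one after enlarging its system of Cox ring generators, and that it is piecewise convex in the Fano case. For fixed generators, we determine the exact condition on the maximal orbit quotient under which the existence theorem of Hische and Wrobel holds. A Fano threefold shows that the enlargement cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is to find out which varieties have their singularities governed by the lattice points of a polyhedral complex. The prototype is a toric Fano variety. There, the log discrepancy of the divisor belonging to a primitive lattice vector $v$ is the factor by which the Fano polytope must be dilated to have $v$ on its boundary.

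Bechtold, Hausen, Huggenberger and Nicolussi~\cite{BHHN} carried this over to torus actions of complexity one. A system of Cox ring generators embeds a Mori dream space $X$ into a toric variety $Z$, and the polytope gives way to the \emph{anticanonical complex} $\AAA$, which lives on the tropical variety $\trop(X)$. Hische and Wrobel~\cite{HW} treat actions of a torus $\TT$ of any complexity. They work with an \emph{explicit $\TT$-variety}, that is, an equivariant embedding $X\subseteq Z$ of this kind, and with its \emph{explicit maximal orbit quotient} $Y\subseteq Z_Y$. Their main result~\cite[Thm.~1.1]{HW} provides an anticanonical complex with properties (i)--(iii) below if $Y$ is complete and has a semi-locally toric weakly tropical resolution. This covers arrangement varieties~\cite{HW,HW2}, but it forces $X$ to be rational. Hausen, Mauz and Wrobel~\cite{HMW} constructed anticanonical complexes for non-degenerate toric complete intersections.

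We use the term as in~\cite[Thm.~1.1]{HMW}: for every ray, the complex gives the discrepancy of each component of the pullback of the associated toric divisor. In~\cite{HW} it is required in addition that all these pullbacks be prime and that a toric ambient resolution exist. We then call the complex \emph{strict}; see Definition~\ref{def:acc}. Our first result has no hypothesis on the action, the quotient or the equations.

\begin{theorem}\label{thm:all}
Let $X$ be a $\QQ$-Gorenstein Mori dream space with an effective action of a torus $\TT$, possibly trivial. Any system of Cox ring generators presenting $X$ as an explicit $\TT$-variety can be enlarged to such a system for which $X\subseteq Z$ admits a toric ambient resolution and an anticanonical complex $\AAA$ with the following properties, where $\Sigma$ is the fan of $Z$.
\begin{enumerate}
\item[(i)] $X$ is log terminal if and only if $\AAA$ is bounded.
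\item[(ii)] $X$ is canonical if and only if the relative interior of $\AAA$ contains no lattice point except $0$.
\item[(iii)] $X$ is terminal if and only if $\AAA$ contains no lattice points except $0$ and the primitive ray generators of $\Sigma$.
\item[(iv)] If $-K_X$ is semiample, then $\AAA=A\cap|\Sigma|\cap\trop(X)$ with a convex polyhedron~$A$.
\end{enumerate}
The new generators come from prime divisors on the quotient $Y\subseteq Z_Y$, and one choice of these divisors serves all $X$ with this quotient.
\end{theorem}

Property (iv) extends the piecewise convexity known for general arrangement varieties~\cite[Cor.~7.3]{HW}. It yields a counterpart of the Fano polytope in full generality.

\begin{corollary}\label{cor:fano}
Every log terminal Fano variety $X$ has a system of Cox ring generators and a rational polytope $A$ such that $A\cap\trop(X)$ is an anticanonical complex satisfying {\rm(ii)} and {\rm(iii)}.
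\end{corollary}

New generators are really needed. Proposition~\ref{prop:counter} exhibits a Fano threefold with $\CC^*$-action and quotient $\PP_2$ for which the theorem fails with every minimal equivariant system. So we ask next what is true for a fixed system. Let $V$ be the intersection of $Y$ with the torus of $Z_Y$. The \emph{initial degenerations of $Y$} are the non-empty flat limits of $V$ under the one-parameter subgroups of this torus, $V$ itself included. The following gives the optimal hypothesis for~\cite[Thm.~1.1]{HW}.

\begin{theorem}\label{thm:exact}
Let $Y\subseteq Z_Y$ be a projective explicit variety, and consider the $\QQ$-Gorenstein explicit $\TT$-varieties, for all tori $\TT$, having $Y$ as an explicit maximal orbit quotient.
\begin{enumerate}
\item[(a)] They all admit a toric ambient resolution if and only if all initial degenerations of $Y$ are smooth.
\item[(b)] They all admit a strict anticanonical complex if and only if all initial degenerations of $Y$ are smooth and irreducible. In this case, {\rm(i)--(iii)} hold for each of them.
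\end{enumerate}
\end{theorem}

The condition in (a) says that $V$ is sch\"on in the sense of Tevelev~\cite{Te1}. The condition in (b) follows from that of~\cite{HW}, and it also holds for irrational varieties such as the Klein cubic threefold. Note that Theorem~\ref{thm:all} does not assert strictness. Its proof creates zero-dimensional strata consisting of several points, as they also occur in~\cite{HMW}.

Both theorems rest on a criterion which needs no ambient resolution at all.

\begin{theorem}\label{thm:sing}
Let $X\subseteq Z$ be a $\QQ$-Gorenstein explicit $\TT$-variety with quotient $Y$. Suppose that all initial degenerations of $Y$ are reduced, and that those along the rays of some regular tropical fan are irreducible. Then $X\subseteq Z$ admits an anticanonical complex. Moreover:
\begin{enumerate}
\item[(a)] If $V$ is canonical and all initial degenerations are semi-log canonical, then {\rm(i)} and {\rm(ii)} hold.
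\item[(b)] If $V$ is terminal and all initial degenerations have rational singularities, then {\rm(i)--(iii)} hold.
\end{enumerate}
\end{theorem}

The proof looks at one ray at a time and applies inversion of adjunction. For Theorem~\ref{thm:all} we then add general ample divisors to the boundary of $V$. This device is due to Luxton and Qu~\cite[Thm.~1.4]{LQ}; compare also~\cite[\S2]{HKT}. Tevelev~\cite{Te2} used it to obtain toric ambient resolutions after a re-embedding into projective space. We adapt it to Cox rings and torus actions and keep track of the canonical class.

\tableofcontents

\section{Toric ambient resolutions and initial degenerations}

This section fixes the setting and derives toric ambient resolutions from smooth initial degenerations, see Proposition~\ref{prop:res}. We work over $\CC$. As in~\cite[Sec.~4]{HW}, a \emph{Mori dream space} is a normal semiprojective variety $X$ with only constant invertible functions whose divisor class group and Cox ring are finitely generated.

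A \emph{generating system} of $X$ is a finite system of pairwise non-associated $\Cl(X)$-prime generators of the Cox ring. Its members are the canonical sections of prime divisors $D_1,\ldots,D_r$. It defines a closed embedding $X\subseteq Z$ into a toric variety, called an \emph{explicit variety}; see~\cite[Sec.~3.2]{ADHL} and~\cite[Constr.~2.8]{HHW}. We take $Z$ minimal, so that $X$ meets every closed orbit. We write $T$ for the torus of $Z$, $M$ and $N$ for its lattices of characters and one-parameter subgroups, $\Sigma$ for the fan and $v_1,\ldots,v_r$ for its primitive ray generators.

\begin{remark}\label{rem:explicit}
Set $U:=X\cap T=X\setminus\bigcup D_i$. We use the following standard facts, see~\cite[Secs.~3.2.5, 3.3.1]{ADHL}.
\begin{enumerate}
\item[(E1)] The ring $\OOO(U)$ is factorial, $M=\OOO(U)^*/\CC^*$, and $\ord_{D_i}\chi^m=\langle m,v_i\rangle$.
\item[(E2)] Each $0\ne g\in\OOO(U)$ is a linear combination of characters $\chi^m$ satisfying $\ord_{D_i}\chi^m\ge\ord_{D_i}g$ for all $i$.
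\item[(E3)] A divisor $\sum k_iD_i$ is $\QQ$-Cartier if and only if some function on $|\Sigma|$, linear on each cone, takes the value $k_i$ at $v_i$ for all $i$.
\end{enumerate}
Here (E2) expresses that each graded piece of the Cox ring is spanned by monomials in the generators. Conversely, let $D_1,\ldots,D_r$ be prime divisors on a normal projective variety, with complement $U$. If $\Cl(U)=0$ and (E2) holds with the units of $\OOO(U)$ as characters, then the canonical sections of the $D_i$ form a generating system.
\end{remark}

\begin{construction}
Let a torus $\TT$ act effectively on $X$. If all $D_i$ are invariant, then $\TT$ acts as a subtorus of $T$, and $X\subseteq Z$ is an \emph{explicit $\TT$-variety}. Such generating systems exist by~\cite[Thm.~3.10]{HHW}. Set $T_Y:=T/\TT$ and $V:=U/\TT\subseteq T_Y$, and let $P\colon N\to N_Y$ be the projection of lattices. A splitting $T=T_Y\times\TT$ gives
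$$
U=V\times\TT .
$$
In particular, $\OOO(V)$ is factorial. An \emph{explicit maximal orbit quotient} of $X$ is the closure $Y$ of $V$ in a toric variety $Z_Y$ whose rays are the non-zero images of the rays of $\Sigma$; see~\cite[Constr.~4.3]{HW}.
\end{construction}

A \emph{toric ambient resolution} is a birational toric morphism $Z''\to Z$ such that the closure $X''$ of $U$ in $Z''$ is smooth and proper over $X$. Given a fan structure on $\trop(X):=\trop(U)$, let $\Sigma'$ be its common refinement with $\Sigma$. It has support
$$
\SSS:=|\Sigma|\cap\trop(X).
$$
For every subdivision $\Sigma''$ of $\Sigma'$, the morphism $X''\to X$ is proper~\cite[Lemma~2.8]{HW}. The requirements of~\cite[Def.~3.1]{HW} are these:
\begin{enumerate}
\item[(S1)] For every subdivision $\Sigma''$ of $\Sigma'$, the variety $X''$ is normal and meets the orbits of codimension at least two in codimension at least two, and the toric prime divisors pull back to prime divisors on $X''$.
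\item[(S2)] For some subdivision, $X''$ is smooth.
\end{enumerate}

\begin{construction}\label{constr:in}
Let $U\subseteq T$ be any irreducible closed subvariety of a torus. For $v\in N$, with one-parameter subgroup $\lambda_v$, take the closure in $T\times\CC$ of
$$
\{(t,s)\in T\times\CC^*;\ \lambda_v(s)t\in U\}.
$$
Its scheme-theoretic fiber over $s=0$ is the \emph{initial degeneration} $\ini_vU$. It does not change if $v$ is replaced with a positive multiple, and it is non-empty exactly for $v\in\trop(U)$. We only consider such $v$. For $U=V\times\TT$ we have $\ini_vU=\ini_{P(v)}V\times\TT$.

For a pointed cone $\sigma\subseteq N_\QQ$, let $Z_\sigma$ be the affine toric variety, $O_\sigma$ its closed orbit and $U_\sigma$ the closure of $U$ in $Z_\sigma$. For a ray $\varrho\subseteq\trop(U)$ with primitive generator $v_\varrho$, the scheme
$$
B_\varrho:=U_\varrho\cap O_\varrho
$$
is the principal divisor on $U_\varrho$ cut out by any $\chi^m$ with $\langle m,v_\varrho\rangle=1$.
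\end{construction}

\begin{proposition}\label{prop:res}
Let $X\subseteq Z$ be an explicit $\TT$-variety. If all initial degenerations of $V$ are smooth, then {\rm(S2)} holds for a suitable fan structure on $\trop(X)$. If they are also irreducible, then {\rm(S1)} holds as well.
\end{proposition}

A fan $\Lambda$ is \emph{tropical} for $U\subseteq T$ if the closure $\overline U$ in $Z_\Lambda$ is complete and the multiplication map $T\times\overline U\to Z_\Lambda$ is faithfully flat. Regular tropical fans exist, and every tropical fan has support $\trop(U)$; see~\cite[Thm.~1.2, Prop.~2.5]{Te1}. The next lemma is a local form of the latter proposition.

\begin{lemma}\label{lem:flat}
Let $\sigma$ be a cone contained in a cone $\tau$ of a tropical fan for $U$. Then $U_\sigma=U_\tau\times_{Z_\tau}Z_\sigma$, and $T\times U_\sigma\to Z_\sigma$ is faithfully flat. For $v\in N$ in the relative interior of $\sigma$, its fibers over $O_\sigma$ are isomorphic to
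$$
\ini_vU\ \cong\ (U_\sigma\cap O_\sigma)\times(\CC^*)^{\dim\sigma}.
$$
\end{lemma}

\begin{proof}
Via $(t,z)\mapsto(t^{-1},tz)$, the projection of $\{(t,z)\in T\times Z_\tau;\ tz\in U_\tau\}$ to $Z_\tau$ is isomorphic to the multiplication map. Its pullback to $Z_\sigma$ is faithfully flat, hence equal to the scheme-theoretic closure of its part over $T$, and hence integral. This pullback is isomorphic to $T\times(U_\tau\times_{Z_\tau}Z_\sigma)$, which proves the first claims.

Pulling back further along $\lambda_v\colon\CC\to Z_\sigma$ gives a flat family with fibers $\lambda_v(s)^{-1}U$ for $s\ne0$. Its special fiber is therefore $\ini_vU$. By construction, it is also the preimage of $U_\sigma\cap O_\sigma$ under the orbit map $T\to O_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
The initial degenerations of $U$ inherit the assumptions. Take a tropical fan as the fan structure on $\trop(X)$, and let $\sigma$ be a cone of a subdivision of $\Sigma'$. By Lemma~\ref{lem:flat}, the map $T\times U_\sigma\to Z_\sigma$ is flat with smooth fibers, hence smooth. So $U_\sigma$ is normal, and it is smooth if $\sigma$ is regular. Moreover, $U_\sigma\cap O_\sigma$ is smooth of codimension $\dim\sigma$ in $U_\sigma$, and it is irreducible if the initial degenerations are.
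\end{proof}

\section{Existence of anticanonical complexes}

Here we construct the anticanonical complex from a volume form on $V$ and prove Theorem~\ref{thm:sing}. Let $X\subseteq Z$ be a $\QQ$-Gorenstein explicit $\TT$-variety. For a prime divisor $E$ over $X$, we denote by $\ld_X(E)$ its log discrepancy, that is, the discrepancy plus one. We define $v_E\in\SSS\cap N$ by
$$
\langle m,v_E\rangle=\ord_E\chi^m .
$$
Then $v_E=0$ holds if and only if the center of $E$ meets $U$.

For a ray $\varrho\subseteq\SSS$ there is a birational morphism $U_\varrho\to X$. We say that $\varrho$ \emph{hosts} the prime divisors on the normalization of $U_\varrho$ which lie over $B_\varrho$. These are the components of the pullback of the toric divisor of $\varrho$ in any ambient modification having this ray. Every ray in $\SSS$ hosts at least one divisor.

\begin{definition}\label{def:acc}
We say that $X\subseteq Z$ \emph{admits an anticanonical complex} if there is a function $\alpha\colon\SSS\to\QQ$, linear on the cones of some fan with support $\SSS$, such that $\ld_X(E)=\alpha(v_\varrho)$ whenever a ray $\varrho\subseteq\SSS$ hosts $E$. The complex is then
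$$
\AAA:=\{v\in\SSS;\ \alpha(v)\le1\},
$$
with cells cut out by the cones of that fan. Its relative interior is given by $\alpha<1$. We call $\AAA$ \emph{strict} if (S1) and (S2) hold for some fan structure on $\trop(X)$.
\end{definition}

If $\varrho$ leaves $\AAA$ at $v'_\varrho$, then the divisors hosted by $\varrho$ have discrepancy $\|v_\varrho\|/\|v_\varrho'\|-1$. If $\varrho\subseteq\AAA$, their discrepancy is at most $-1$. In particular, a strict anticanonical complex is the one of~\cite[Defs.~3.1, 3.4]{HW}.

\begin{construction}\label{constr:mu}
Call a subvariety of a torus \emph{admissible} if all its initial degenerations are reduced and those along the rays of some regular tropical fan $\Lambda$ are irreducible. Let $V$ be admissible. As $\OOO(V)$ is factorial, there is a rational form $\omega_V$ of top degree with trivial divisor on $V$. For a ray $\varrho\in\Lambda$, the principal divisor $B_\varrho\subseteq V_\varrho$ is integral and so defines a valuation. Set
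$$
\mu(v_\varrho):=1+\ord_{B_\varrho}\omega_V,
$$
and extend linearly over the cones of $\Lambda$ to a function $\mu\colon\trop(V)\to\QQ$.
\end{construction}

\begin{proposition}\label{prop:formula}
Let $V$ be admissible. There is a function $\kappa$ on $|\Sigma|$, linear on the cones of $\Sigma$, with $\kappa(v_i)=\mu(P(v_i))-1$, and
$$
\alpha:=\mu\circ P-\kappa
$$
defines an anticanonical complex for $X\subseteq Z$. For every ray $\varrho\subseteq\SSS$, the variety $U_\varrho$ is normal and $K_{U_\varrho}$ is Cartier. Every prime divisor $E$ over $X$ with $0\ne v_E\in\varrho$ has a center on $U_\varrho$, contained in $B_\varrho$, and satisfies
\begin{equation}\label{eq:main}
\ld_X(E)=\alpha(v_E)+\ld_{(U_\varrho,B_\varrho)}(E).
\end{equation}
\end{proposition}

Thus, once $\mu$ is known for a given quotient, the anticanonical complex of each $X$ over it is obtained from $\Sigma$ by linear algebra.

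\begin{lemma}\label{lem:linear}
Let $V$ be admissible, and let $\omega$ be the product of $\omega_V$ and an invariant volume form on $\TT$. For every ray $\varrho\subseteq\trop(U)$, the variety $U_\varrho$ is normal, and on $U_\varrho$ we have
$$
\ddiv(\omega)+B_\varrho=\mu(P(v_\varrho))\,B_\varrho .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, the principal divisor $B_\varrho$ is reduced. Its complement $U$ is normal, so $U_\varrho$ is normal by Serre's criterion.

The product of $\Lambda$ with the fan of $(\PP_1)^{\dim\TT}$ is a regular tropical fan for $U$. The function $\mu':=\mu\circ P$ is linear on its cones, and the formula holds for its rays by definition. For an arbitrary $\varrho$, let $\sigma$ be the cone of this fan containing $v_\varrho$ in its relative interior. Write $v_\varrho=\sum a_iw_i$ with the primitive generators $w_1,\ldots,w_k$ of $\sigma$. By Lemma~\ref{lem:flat}, each component $E$ of $B_\varrho$ has the form
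$$
E=S\times_{O_\sigma}O_\varrho\cong S\times(\CC^*)^{k-1}
$$
with a component $S$ of $U_\sigma\cap O_\sigma$.

Choose characters $x_1,\ldots,x_k$ dual to $w_1,\ldots,w_k$. They generate the ideal of $U_\sigma\cap O_\sigma$, which is reduced of codimension $k$. So the local ring of $U_\sigma$ at $S$ is regular with parameters $x_1,\ldots,x_k$. Take $y_1,\ldots,y_l$ in this ring restricting to a transcendence basis of $\CC(S)$, and set
$$
\eta:=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_k}{x_k}\wedge dy_1\wedge\cdots\wedge dy_l .
$$
Comparing divisors gives $\omega=h\,x_1^{\mu'(w_1)}\cdots x_k^{\mu'(w_k)}\eta$ with a unit $h$ of the local ring.

Since $(a_1,\ldots,a_k)$ is primitive, a unimodular monomial substitution turns the $x_i$ into characters $x_i'$ with $\ord_Ex_1'=1$ and $\ord_Ex_i'=0$ for $i\ge2$. It preserves $\eta$ up to sign, and $x_2',\ldots,x_k',y_1,\ldots,y_l$ restrict to a transcendence basis of $\CC(E)$. Hence $\ord_E\eta=-1$, and $1+\ord_E\omega=\sum a_i\mu'(w_i)=\mu'(v_\varrho)$.
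\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
We use $\omega$ to define all canonical divisors. For a ray $\varrho\in\Sigma$, the variety $U_\varrho$ is open in $X$. So Lemma~\ref{lem:linear} gives $K_X=\sum(\mu(P(v_i))-1)D_i$, and (E3) provides $\kappa$.

Now let $\varrho\subseteq\SSS$ be any ray, contained in $\sigma\in\Sigma$, and let $m\in M_\QQ$ agree with $\kappa$ on $\sigma$. Then $K_X=\ddiv(\chi^m)$ on $X\cap Z_\sigma$, and its pullback under $\pi\colon U_\varrho\to X$ is $\kappa(v_\varrho)B_\varrho$. By Lemma~\ref{lem:linear}, the divisor $K_{U_\varrho}$ is an integral multiple of $B_\varrho$, and
$$
K_{U_\varrho}+B_\varrho=\pi^*K_X+\alpha(v_\varrho)B_\varrho .
$$
Thus every component of $B_\varrho$ has log discrepancy $\alpha(v_\varrho)$. If $v_E=ev_\varrho$ with $e>0$, then $\ord_E$ is non-negative on $\OOO(U_\varrho)$, and $\ord_EB_\varrho=e$. So the last display gives~\eqref{eq:main}.
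\end{proof}

We need three results on singularities. A normal variety with Cartier canonical divisor is canonical if and only if it has rational singularities~\cite[Cor.~5.24]{KM}. Next, let $B$ be a reduced Cartier divisor on a normal $\QQ$-Gorenstein variety $W$. If $B$ is normal and log terminal, then $(W,B)$ is purely log terminal near $B$ by~\cite[Thm.~5.50]{KM}. If $B$ is semi-log canonical, then $(W,B)$ is log canonical near $B$ by~\cite{Kaw}; here the different on the normalization of $B$ is the conductor.

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Proposition~\ref{prop:formula} provides the complex. By Lemma~\ref{lem:flat}, the divisors $B_\varrho$ inherit the assumptions on the singularities of the initial degenerations. By adjunction, $K_{B_\varrho}$ is Cartier in case (b). Hence $(U_\varrho,B_\varrho)$ is log canonical near $B_\varrho$ in case (a) and purely log terminal near $B_\varrho$ in case (b). For $v_E\ne0$, formula~\eqref{eq:main} therefore gives
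\begin{equation}\label{eq:ineq}
\ld_X(E)\ge\alpha(v_E).
\end{equation}
In case (b), equality forces $E$ to be a component of $B_\varrho$, where $v_E\in\varrho$. If $v_E=0$, then the center of $E$ meets $U=V\times\TT$. So $\ld_X(E)\ge1$, with strict inequality for exceptional $E$ in case (b).

Each value $\alpha(v_\varrho)$ is itself a log discrepancy. Together with~\eqref{eq:ineq}, this shows that $X$ is log terminal if and only if $\alpha>0$ on $\SSS\setminus\{0\}$, and canonical if and only if $\alpha\ge1$ on the non-zero lattice points of $\SSS$. These are (i) and (ii).

We prove (iii) in case (b). Let $X$ be terminal, and let $v\ne0$ be a lattice point of $\AAA$ on the ray $\varrho$. A divisor $E$ hosted by $\varrho$ satisfies $1\le\ld_X(E)=\alpha(v_\varrho)\le\alpha(v)\le1$. Thus $v=v_\varrho$ and $E$ is not exceptional. This means $E=D_i$ and $v=v_i$ for some $i$.

Conversely, assume the condition on lattice points, and let $E$ be exceptional with $\ld_X(E)\le1$. Then $v_E\ne0$, and~\eqref{eq:ineq} gives $v_E=v_i$ for some $i$. As $\alpha(v_i)=1$, equality holds in~\eqref{eq:ineq}. Hence $E=D_i$, a contradiction.
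\end{proof}

\section{Proof of Theorem~\ref{thm:all}}

By Theorem~\ref{thm:sing}, the task is to improve $V$ by removing divisors. This is done in the following proposition.

\begin{proposition}\label{prop:shrink}
Let $V$ be an affine variety with factorial coordinate ring. There are prime divisors on $V$, finite in number, whose complement $V^+$ has the following properties.
\begin{enumerate}
\item[(a)] $V^+$ is a closed subvariety of the torus $T^+$ with character lattice $M^+:=\OOO(V^+)^*/\CC^*$.
\item[(b)] $V^+\subseteq T^+$ is admissible, and all its initial degenerations are smooth.
\item[(c)] The function $\mu$ on $\trop(V^+)$ is a maximum of finitely many linear forms.
\end{enumerate}
\end{proposition}

The map $V^+\to T^+$ depends on a splitting $M^+\to\OOO(V^+)^*$, but only up to a translation. We may assume $c:=\dim V\ge1$. The construction and the proof of (a) and (b) follow the method of~\cite[Sec.~3]{LQ}.

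\begin{construction}\label{constr:W}
Choose a smooth principal open subset $V_0\subseteq V$ and a smooth projective variety $W\supseteq V_0$ such that $G:=W\setminus V_0$ is a simple normal crossing divisor. Since $\Cl(V_0)=0$, the group $\Pic(W)$ is finitely generated. Choose very ample classes $L_1,\ldots,L_p$ generating it. If $c=1$, then $W=\PP_1$, and we take the class of a point only. Write $K_W+G\sim\sum k_iL_i$ and fix an integer $q$ with
$$
q>2c,\qquad q\ge h^0(L_1)+c,\qquad q+k_i\ge0\quad\text{for all } i.
$$
Take general members $H_{i1},\ldots,H_{iq}$ of each $|L_i|$. By Bertini's theorem they are prime, and $D:=G+\sum H_{ij}$ has simple normal crossings. Moreover, any $h^0(L_1)$ of the equations of the $H_{1j}$ form a basis of $H^0(W,L_1)$. Set $V^+:=W\setminus D$.

Each component $F$ of $D$ defines a linear form $v_F:=\ord_F$ on $M^+$. For $x\in W$, set $\sigma_x:=\cone(v_F;\ x\in F)$, and let $\Lambda$ be the collection of these cones.
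\end{construction}

\begin{lemma}\label{lem:embed}
$\Lambda$ is a regular fan whose rays correspond bijectively to the components of $D$. The map $V^+\to T^+$ extends to a closed embedding $W\to Z_\Lambda$, and $W$ meets every orbit and is transversal to it.
\end{lemma}

\begin{proof}
Let $J$ be a set of at most $2c$ components of $D$. As $q>2c$, the remaining components generate $\Pic(W)$. So there are units on $V^+$ with arbitrarily prescribed orders along the members of $J$. This means that the $v_F$, $F\in J$, are part of a lattice basis. At most $c$ components pass through a point. Hence the $\sigma_x$ are regular, and any two of them meet in a common face. As $D$ has normal crossings, each face of $\sigma_x$ is again of the form $\sigma_{x'}$. So $\Lambda$ is a regular fan.

The characters in $\sigma_x^\vee$ are regular at $x$, and those dual to the generators of $\sigma_x$ are local equations for the components of $D$ through $x$. Thus we obtain a morphism $\iota\colon W\to Z_\Lambda$ which sends $x$ into $O_{\sigma_x}$ and is transversal to this orbit.

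The equations of those $H_{1j}$ which avoid $x$ span $H^0(W,L_1)$. Up to scalars, their ratios are characters which are invertible on $Z_{\sigma_x}$. As $L_1$ is very ample, they separate points and tangent vectors on $\iota^{-1}(Z_{\sigma_x})$. So the proper morphism $\iota$ is a closed embedding.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shrink}]
Lemma~\ref{lem:embed} gives $V^+=W\cap T^+$ and shows that the multiplication map $T^+\times W\to Z_\Lambda$ is smooth and surjective. Hence $\Lambda$ is a regular tropical fan, and all initial degenerations are smooth by Lemma~\ref{lem:flat}. For the ray $\varrho$ through $v_F$, the divisor $B_\varrho$ is open in $F$ and so irreducible. This proves (a) and (b).

By the definition of $\mu$, we have
$$
\sum_F\mu(v_F)F\ \sim\ K_W+D\ \sim\ \sum_i(k_i+q)L_i .
$$
Given $x\in W$, choose for each $i$ a divisor $H_{ij(i)}$ avoiding $x$. Then there is an $m_x\in M^+$ with
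$$
\sum_F\mu(v_F)F-\ddiv(\chi^{m_x})=\sum_i(k_i+q)H_{ij(i)} .
$$
The right hand side is effective and avoids $x$. So $\mu\ge m_x$ on $|\Lambda|$, with equality on $\sigma_x$. Taking one point $x$ for each cone gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $U=V\times\TT$ for the given generating system, and let $C_1,\ldots,C_l\subseteq V$ be the prime divisors from Proposition~\ref{prop:shrink}. They depend only on $V$. The closures of the $C_j\times\TT$ are invariant prime divisors on $X$. Add their canonical sections to the generating system, and denote the new explicit $\TT$-variety again by $X\subseteq Z$. It meets its torus in $V^+\times\TT$, and by (E1) this torus is $T^+\times\TT$. Proposition~\ref{prop:res} gives a toric ambient resolution, and Theorem~\ref{thm:sing}(b) gives an anticanonical complex satisfying (i)--(iii).

For (iv), take $K_X=\sum\kappa(v_i)D_i$ as in Proposition~\ref{prop:formula}, and choose $k>0$ such that $-kK_X$ is Cartier and base point free. By (E2), the sheaf $\OOO_X(-kK_X)$ is generated by finitely many characters $\chi^{m_j}$. For each prime divisor $E$ over $X$, this gives
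$$
\min_j\,\langle m_j,v_E\rangle=\ord_E(kK_X)=k\,\kappa(v_E).
$$
Every ray of $\SSS$ is generated by some $v_E$. So $-\kappa$ is a maximum of finitely many linear forms on $\SSS$. By Proposition~\ref{prop:shrink}(c), the same holds for $\alpha=\mu\circ P-\kappa$. Let $A\subseteq N_\QQ$ be the set where all the linear forms for $\alpha$ are at most one. Then $\AAA=A\cap\SSS$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
By~\cite[Cor.~1.3.2]{BCHM}, applied to a small $\QQ$-factorialization, $X$ is a Mori dream space. Apply Theorem~\ref{thm:all}. As $X$ is complete, $\SSS=\trop(X)$. By (i), the set $\conv(\AAA)$ is a polytope, and by (iv) it meets $\trop(X)$ in $\AAA$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

Sufficiency will follow from the preceding sections. For necessity, we construct a sequence of $\CC^*$-varieties over $Y$ whose ambient resolutions see every point of every initial degeneration.

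\begin{construction}\label{constr:test}
Let $Y\subseteq Z_Y$ be a $\QQ$-factorial projective explicit variety with fan $\Delta$, primitive ray generators $u_1,\ldots,u_r$ and corresponding prime divisors $C_1,\ldots,C_r$. The fan $\Delta$ is simplicial by (E3), and its support contains $\trop(V)$ since $Y$ is complete. For an integer $L\ge1$ and $\delta\in\Delta$, define cones in $N_Y\oplus\ZZ$ by
$$
\sigma_\delta:=\cone\bigl((Lu_i,1);\ u_i\in\delta\bigr),\qquad
\sigma_\delta^\pm:=\sigma_\delta+\QQ_{\ge0}\,(0,\pm1).
$$
They form a simplicial fan, which cuts $|\Delta|\times\QQ$ along the graph of a piecewise linear function. Its toric variety $Z_L$ is projective over $Z_Y$. Let $X_L$ be the closure of $U:=V\times\CC^*$ in $Z_L$, and let $s$ be the coordinate on $\CC^*$.
\end{construction}

\begin{lemma}\label{lem:test}
$X_L$ is a $\QQ$-factorial projective Mori dream space. The components of $X_L\setminus U$ present it as an explicit $\CC^*$-variety with explicit maximal orbit quotient $Y$.
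\end{lemma}

\begin{proof}
$X_L$ is projective over $Y$, hence projective. For $g=\sum g_ks^k\in\OOO(V)[s^{\pm1}]$, set
$$
\nu_i(g):=\min_k\,(L\ord_{C_i}g_k+k),\qquad \nu_\pm(g):=\min\{\pm k;\ g_k\ne0\}.
$$
These are discrete valuations, given on characters by $(Lu_i,1)$ and $(0,\pm1)$. Apply (E2) for $Y$ to each $g_k$. It follows that $g$ is a linear combination of characters on which each of these valuations is at least as large as on $g$.

Consequently, the coordinate ring of the chart of $X_L$ given by $\sigma_\delta^\pm$ is the intersection of $\OOO(U)$ with the valuation rings of $\nu_\pm$ and of the $\nu_i$ with $u_i\in\delta$. So $X_L$ is normal. As $\sigma_\delta^\pm$ is simplicial, none of these valuation rings can be omitted. Hence the $\nu_i$ and $\nu_\pm$ are exactly the valuations of the prime divisors outside $U$. These divisors are the supports of the restrictions of the toric ones, so they cover $X_L\setminus U$ and are $\QQ$-Cartier. They generate $\Cl(X_L)$, because $\OOO(U)$ is factorial. By Remark~\ref{rem:explicit}, they give a generating system. Its torus is $T_Y\times\CC^*$, and its ray generators are the $(Lu_i,1)$ and $(0,\pm1)$.
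\end{proof}

\begin{proposition}\label{prop:necessary}
If every $X_L$ admits a toric ambient resolution, then all initial degenerations of $V$ are smooth.
\end{proposition}

\begin{proof}
An ambient resolution does not change $U$, so $V$ is smooth. Let $0\ne w\in\trop(V)\cap N_Y$ and $y\in\ini_wV$. Denote by $\VVV_w\subseteq T_Y\times\CC$ the total space of the degeneration from Construction~\ref{constr:in}. It contains a formal arc $(y(t),t^l)$ with $y(0)=y$ and $l\ge1$. Then $(y(t^k),t)$ is an arc in $\VVV_{klw}$ for all $k\ge1$. So, after replacing $w$ with a multiple, we may assume that $\VVV_w$ contains an arc $\gamma(t)=(y(t),t)$ through $(y,0)$, and that
$$
w=\sum_{u_i\in\delta}a_iu_i
$$
with a cone $\delta\in\Delta$ and positive integers $a_i$. Set $L:=\sum a_i$. Then
$$
v:=(w,1)=\sum\frac{a_i}{L}\,(Lu_i,1)\in\sigma_\delta .
$$
Let $\varrho$ be the ray through $v$. The map $(y',s)\mapsto(\lambda_w(s)y',s)$ identifies $\VVV_w$ with $U_\varrho$, and $\ini_wV$ with the divisor $s=0$. Along $\gamma$, each character $\chi^m$ has order $\langle m,v\rangle$.

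The variety $U_\varrho$ maps to the chart of $X_L$ given by $\sigma_\delta$. On this chart $s$ is regular, and its zero set is the complement of $U$. Let $X''\subseteq Z''$ be a toric ambient resolution of $X_L$. By properness, $\gamma$ lifts to an arc in $X''$. Let $x$ be its origin and $R:=\OOO_{X'',x}$. Since $s$ has order one along the arc, it is a regular parameter of $R$, and in particular prime. Each character is a unit of $R[s^{-1}]$, and hence a power of $s$ times a unit of $R$. Evaluating on the arc determines the exponent:
$$
\chi^m\in s^{\langle m,v\rangle}R^* .
$$
Therefore $\OOO(U_\varrho)\subseteq R$.

Now let $\tau$ be a cone of the fan of $Z''$ whose chart contains $x$. The characters in $\tau^\vee$ are regular at $x$, so $v\in\tau$. Thus $\OOO(U_\tau)\subseteq\OOO(U_\varrho)\subseteq R$, and $R$ is a localization of $\OOO(U_\tau)$. Hence $R$ is the local ring of $U_\varrho$ at the origin $(y,0)$ of $\gamma$. So the regular ring $R/\langle s\rangle$ is the local ring of $\ini_wV$ at $y$.
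\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The conditions on $Y$ are sufficient by Proposition~\ref{prop:res} and Theorem~\ref{thm:sing}(b), and the latter also gives (i)--(iii).

For necessity, note that both statements depend only on $V\subseteq T_Y$ and the rays of $\Delta$. A full-dimensional chamber of the moving cone of $Y$ defines a $\QQ$-factorial projective variety with the same Cox ring~\cite[Sec.~3.3.4]{ADHL}. With the same generators, it has the same $V$ and the same rays. So we may assume $Y$ to be $\QQ$-factorial.

In both (a) and (b), Lemma~\ref{lem:test} and Proposition~\ref{prop:necessary} show that the initial degenerations are smooth. In (b), let $w\in\trop(V)\cap N_Y$. As $X_1$ is complete, the ray $\varrho$ through $(w,1)$ lies in its set $\SSS$, and so belongs to a subdivision of $\Sigma'$. By (S1), the divisor $B_\varrho\cong\ini_wV$ is irreducible.
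\end{proof}

\begin{remark}
Necessity used only (S1) and (S2), and sufficiency used no assumption on $Y$ besides the one on initial degenerations. If $Y$ is complete and has a semi-locally toric weakly tropical resolution, then $V$ and all its divisors $B_\varrho$ are isomorphic to open subsets of tori, by~\cite[Lemma~2.9]{HW}. So we recover~\cite[Thm.~1.1]{HW}.
\end{remark}

\section{Examples}

We first give quotients which lie outside the scope of~\cite{HW}. Then we show that minimal generating systems do not suffice in Theorem~\ref{thm:all}.

\begin{example}
Consider the Klein cubic
$$
Y=\{x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0=0\}\subseteq\PP_4 .
$$
It is smooth, and the coordinates form a generating system. Each initial degeneration is defined by a sum of at least two of the five monomials. The exponent vectors are linearly independent, so it is smooth. Its Newton polytope is a simplex with primitive edges and thus has no non-trivial lattice Minkowski summand, so it is irreducible. By Theorem~\ref{thm:exact}, every $\QQ$-Gorenstein explicit $\TT$-variety over $Y$ has a strict anticanonical complex satisfying (i)--(iii). Since $Y$ is irrational~\cite{CG}, none of its embeddings meets the hypothesis of~\cite[Thm.~1.1]{HW}.
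\end{example}

\begin{example}\label{ex:curve}
Let $C\subseteq\PP_2$ be an irreducible curve of degree $d$. Its equation and three general linear forms are a generating system of $Y=\PP_2$. The fan $\Delta$ is the two-skeleton of the fan of $\PP(1,1,1,d)$, which is regular. The smooth surface $Y$ meets all orbits in the expected dimension, so the multiplication map is faithfully flat and $\Delta$ is tropical. The intersections with the orbits are $V$, open subsets of the four curves, and reduced finite sets. Thus $V$ is admissible, and every $\QQ$-Gorenstein explicit $\TT$-variety over $Y$ has an anticanonical complex.

Suppose that $C$ is singular, with only nodes. Then (i) and (ii) hold for all these varieties by Theorem~\ref{thm:sing}(a), although by Theorem~\ref{thm:exact}(a) some of them have no toric ambient resolution.
\end{example}

\begin{proposition}\label{prop:counter}
Let $f:=(yz-x^2)^2-xy^3$ and
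$$
X:=\{a^3=f(x,y,z)\}\subseteq\PP(3,3,3,4,1),
$$
with coordinates $x,y,z,a,b$, and let $\CC^*$ act by scaling $b$. Then $X$ is a Fano threefold and a Mori dream space with $\Cl(X)=\ZZ$, and it is not log terminal. For every minimal generating system with invariant divisors, either there is no anticanonical complex, or there is one and it is bounded.
\end{proposition}

\begin{proof}
The quartic $f=0$ is irreducible, with parametrization $[t^2:t^4:1+t^3]$. Its only singular point is $p=[0:0:1]$, of type $A_6$. In the ring $R=\CC[x,y,z,a,b]/\langle a^3-f\rangle$ the element $a$ is prime, and $R[a^{-1}]$ is a localization of the polynomial ring in $x/a,y/a,z/a,b$. So $R$ is factorial. Any four of the weights generate $\ZZ$, hence $\Cl(X)=\ZZ$ and $R$ is the Cox ring. The anticanonical class is $14-12=2$.

A generator with invariant divisor is homogeneous in $b$. So the systems in question are $\ell_1,\ell_2,\ell_3,a,b$, with independent linear forms $\ell_i$ in $x,y,z$. We work on the chart $X_0\subseteq\CC^4$ given by $b=1$, where $\ell_1,\ell_2,\ell_3,a$ are the coordinates of $T$. The singular locus of $X_0$ is the $z$-axis. Its transversal type is $a^3=u^2-x^7$, which is not log terminal because $\frac12+\frac13+\frac17<1$.

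\emph{Case 1: no $\ell_i$ vanishes at $p$.} Let $\tilde X\to X$ be the blow-up of $0\in X_0$ with weights $(3,3,3,4)$. Its discrepancy is $13-12-1=0$. We have $\tilde X=((X_0\setminus\{0\})\times\PP_1)/\CC^*$. So $\tilde X$ has only quotient singularities outside the fiber of $[x:y:z]\colon\tilde X\to\PP_2$ over $p$. A divisor $E$ with $\ld_X(E)\le0$ therefore has its center in this fiber, and $\ell_1/\ell_3$ and $\ell_2/\ell_3$ restrict to non-zero constants on $E$. Two independent characters cannot be constant on a surface in a three-dimensional torus $O_\varrho$. So no ray hosts $E$. If the complex exists, then $\alpha$ is positive on all rays, and the complex is bounded.

\emph{Case 2: some $\ell_i$ vanishes at $p$.} We may assume $\ell_1(p)=0\ne\ell_3(p)$. The divisor $D=\{a=0\}$ has $v_D=(0,0,0,1)$ and is parametrized by $\lambda(t^2,t^4,1+t^3)$. Let $F$ be the divisor $t=0$ on its normalization. The orders $e_i$ of the $\ell_i$ along $F$ lie in $\{0,2,4\}$, with $e_1>0=e_3$, and $\ell_3$ is not constant on $F$.

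Take a log resolution of $(X,X\setminus U)$ which is an isomorphism over $U$. There $F$ appears on the strict transform $D'$ of $D$. Since $e_1>0$, it is a component of $D'\cap E_0$ for a second boundary divisor $E_0$, and $v_{E_0}=(e_1,e_2,0,k)$ for some $k$. For $j\ge1$, let $E_j$ be the monomial divisor over $F$ on which the local equations of $D'$ and $E_0$ have orders $j$ and $1$. Then
$$
v_{E_j}=(e_1,e_2,0,k+j),\qquad \ld_X(E_j)=\ld_X(E_0)+j .
$$
The characters $\ell_3$ and $a^{e_1}/\ell_1^{k+j}$ restrict to algebraically independent functions on $E_j$, because the second is non-constant on the fibers of $E_j\to F$. So $E_j$ is hosted by the ray through $v_{E_j}$. A function $\alpha$ as in Definition~\ref{def:acc} would satisfy
$$
\alpha(v_{E_j})=\gcd(e_1,e_2,k+j)\cdot(\ld_X(E_0)+j).
$$
The left hand side is affine linear in $j$ for large $j$. The greatest common divisor is one for odd $k+j$ and at least two for even $k+j$. This is a contradiction, so there is no anticanonical complex.
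\end{proof}

For general $\ell_i$ the complex exists by Example~\ref{ex:curve}, and $V$ is smooth. Hence the assumption on the singularities of the initial degenerations in Theorem~\ref{thm:sing}(a) cannot be dropped either.

\end{document}
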